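\documentclass{llncs}

\usepackage{proof}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\enc[2]{\{#1\}_{#2}}
\newcommand\spr[2]{\langle #1, #2 \rangle}
\newcommand\pub[1]{\mathsf{pub}(#1)}
\newcommand\val[1]{[\![#1]\!]}
\def\dec{\mathsf{dec}}
\def\Mscr{{\cal M}}
\def\Nscr{{\cal N}}
\def\Lscr{{\cal L}}
\def\Bscr{{\cal B}}
\def\Ftwo{\mathbb{F}_2}

\begin{document}
\pagestyle{plain}

\title{Locality and Abstraction for Active Intruders with Homomorphic Encryption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the security of cryptographic protocols, for a bounded number of
sessions, when encryption distributes over exclusive-or and keys are arbitrary
messages. Deduction by a passive intruder has long been known to be decidable
for this theory. For an active intruder, decidability has been established only
with a single public homomorphism in place of distributive encryption. We adapt
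the analytic proof system and the variable abstraction argument of Tiu and
Gor\'e, using linear spans of subterms where they use subterms, and obtain a
polynomial bound on the size of a strategy played against several executions at
once. It follows that protocol insecurity is NP-complete for this theory, and
that trace equivalence of finite processes, with nondeterminism and else
branches, is decidable in coNEXPTIME. We also show that insecurity becomes
undecidable if encryptions commute.
\end{abstract}

\section{Introduction}

Automated analysis of a security protocol depends on a bound on what the
intruder may usefully compute. Even when the number of sessions is fixed, an
active intruder can choose among infinitely many messages at each input. In the
Dolev-Yao model, an insecure protocol always has an attack of polynomial size,
and insecurity is NP-complete~\cite{RT03}. The problem remains decidable, and
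indeed in NP, when exclusive-or is added~\cite{CKRT03,CS03}.

These results assume that encryption does not interact with the algebraic
operator. Homomorphic encryption violates this assumption, and there are attacks
that exploit the interaction~\cite{CDL06}. The basic symbolic model for it adds
the law
$$
\enc{x \oplus y}{z} = \enc x z \oplus \enc y z
$$
to the theory of exclusive-or. Lafourcade, Lugiez and Treinen proved that
passive deduction is decidable in this model~\cite{LLT05,LLT07}. With Delaune,
they also solved the active case for one public homomorphism
$h(x \oplus y) = h(x) \oplus h(y)$~\cite{DLLT08}. To our knowledge, the active
case for distributive encryption has remained open. Here every message serves as
a key and so gives a homomorphism, which may be secret, chosen by the intruder,
or revealed during the attack.

The usual way to shorten an attack is to discard every part of a message that
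matches no subterm of the protocol. To see why this fails, let
$$
t_0 = c, \qquad t_{i+1} = \enc{t_i}{a} \oplus \enc{t_i}{b}.
$$
A protocol that accepts only $t_n$ has $O(n)$ distinct subterms. The normal form
of $t_n$ has $2^n$ summands. For $n \geq 2$ none of them matches a subterm, and
none can be discarded. A second difficulty is that the intruder can apply an
unknown sum of encryptions to a message that depends on earlier unknown inputs,
so the resulting equations are not linear.

We take our approach from the analysis of passive intruders by Tiu and
Gor\'e~\cite{TG08}. They use rules that refer only to terms already present, and
they confine all algebraic reasoning to side conditions, called {\em elementary
deductions}. A constructed term to which no such rule can refer is abstracted by
a fresh name, which is the main step of their cut elimination. Their results
require constructors to be disjoint from the equational theory. We show that
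both ideas survive distributivity if a rule may refer to a {\em sum} of earlier
ciphertexts, and if abstraction is preceded by a change of basis.

There are three main results. Firstly, satisfiability of well-defined
deducibility constraints, the standard formulation of insecurity for a bounded
number of sessions, is NP-complete under exclusive-or with distributive
encryption. Secondly, trace equivalence, which is used to express privacy
properties, is in coNEXPTIME for finite processes under the same theory. The two
upper bounds come from one theorem on the size of intruder strategies. Thirdly,
if encryptions also commute, then insecurity is undecidable, although passive
deduction is decidable~\cite{Laf07}.

Section~\ref{sec:model} defines the intruder, first by natural deduction and then
by programs. Section~\ref{sec:local} gives an analytic proof system for programs
and derives the abstraction lemma. Section~\ref{sec:normal} bounds the size of
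normal strategies, and Section~\ref{sec:decide} applies the bound to the two
decision problems. Section~\ref{sec:comm} treats commuting encryptions. Complete
proofs are given in the appendix.

\section{Intruder deduction under distributive encryption}
\label{sec:model}

We assume infinitely many {\em public} names and infinitely many {\em private}
names. The {\em constructors} are pairing $\spr{.}{.}$, the unary symbols
$\mathsf{pub}$ and $\mathsf{hash}$, and finitely many binary encryption symbols
$e$. Each encryption symbol is either symmetric or asymmetric, and may be
declared {\em distributive}. At least one is symmetric and distributive, and we
write it as $\enc M K$. The constructors that are not distributive are {\em
free}. Names count as free constructors of arity zero. Terms are built from
constructors, variables, $0$ and $\oplus$. They are taken modulo associativity
and commutativity of $\oplus$ and the equations
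$$
x \oplus 0 = x, \qquad x \oplus x = 0, \qquad
e(x \oplus y, z) = e(x,z) \oplus e(y,z) \quad \hbox{($e$ distributive).}
$$
In particular $e(0,z) = 0$ for distributive $e$. A {\em message} is a ground
term modulo these equations, and $\Mscr$ is the set of messages.

A {\em monomial} is either $f(M_1,\ldots,M_k)$ with $f$ free, or $e(N,K)$ with
$e$ distributive and $N$ a monomial. Every message has a unique normal form as a
sum of distinct monomials, so $\Mscr$ is a vector space over $\Ftwo$ with the
monomials as a basis. The {\em head} of a monomial of the first kind is the
monomial itself, and the head of $e(N,K)$ is the pair $(e,K)$. Let $\Mscr_h$ be
the span of the monomials with head $h$. Then $\Mscr$ is the direct sum of the
spaces $\Mscr_h$, and $M \mapsto e(M,K)$ is a linear bijection from $\Mscr$ to
$\Mscr_{(e,K)}$.

Elements of the spaces $\Mscr_h$ are called {\em homogeneous}. A non-zero
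homogeneous message is $f(\vec M)$ for a unique constructor $f$ and unique {\em
arguments} $\vec M$. Its {\em depth} exceeds the largest depth of an argument by
one. Names have depth one, $0$ has depth zero, and the depth of any other
message is the largest depth of its homogeneous components. A subspace is {\em
graded} if it is spanned by homogeneous messages, or equivalently, if it
contains the homogeneous components of its elements. It is {\em closed} if it is
graded and contains the arguments of its non-zero homogeneous elements.

\paragraph{Natural deduction and programs.}
Let $K^e$ be $K$ if $e$ is symmetric, and $\pub K$ otherwise. A message $M$ is
{\em deducible} from $\Gamma$ if $\Gamma \vdash M$ is derivable in the system
$\Nscr$ of Figure~\ref{fig:nat}. The elimination rules define partial functions
on $\Mscr$, the {\em destructors}:
$$
\pi_a(\spr{M_1}{M_2}) = M_a, \qquad \dec_e(e(M,K^e),K) = M.
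$$

\begin{figure}[t]
$$
\infer{\Gamma \vdash M}{\hbox{$M$ is in $\Gamma$, a public name, or $0$}}
\qquad
\infer{\Gamma \vdash M \oplus N}{\Gamma \vdash M & \Gamma \vdash N}
\qquad
\infer{\Gamma \vdash M_a}{\Gamma \vdash \spr{M_1}{M_2}}
$$
$$
\infer[k \geq 1]{\Gamma \vdash f(M_1,\ldots,M_k)}
  {\Gamma \vdash M_1 & \cdots & \Gamma \vdash M_k}
\qquad
\infer{\Gamma \vdash M}{\Gamma \vdash e(M,K^e) & \Gamma \vdash K}
$$
\caption{System $\Nscr$. Messages are taken modulo the equational theory.}
\label{fig:nat}
\end{figure}

To measure derivations with sharing, we write them as programs over {\em
registers} $r_1, r_2, \ldots$ A {\em form} is a formal sum of registers over
$\Ftwo$. A {\em program} is a sequence of instructions
$$
r_i := \ell \qquad \hbox{or} \qquad r_i := g(\ell_1,\ldots,\ell_k),
$$
where $g$ is a constructor or a destructor and the forms mention only earlier
registers. Instructions of the first kind are {\em copies}. Those of the second
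kind with $k \geq 1$ are {\em gates}. A destructor applied outside its domain
{\em fails}, and its register is set to $0$. We write $\val\ell$ for the value
of $\ell$, and say that $\ell$ {\em vanishes} if $\val\ell = 0$. The {\em span}
of a program is the span of the values of its registers.

\begin{definition}
The {\em profile} of a program consists of the set of its failing instructions
and the space of its vanishing forms.
\end{definition}

A {\em party} is a program that may also contain inputs $r := \mathsf{in}$ and
outputs $\mathsf{out}(\ell)$. Its {\em length} counts instructions, inputs and
outputs. A {\em strategy} is a party without private names or copies.

\begin{proposition}
\label{prop:nd}
A message $M$ is deducible from $M_1,\ldots,M_k$ if and only if some strategy
outputs $M$ after receiving $M_1,\ldots,M_k$.
\end{proposition}

A party $P$ and a strategy $A$ are {\em compatible} if their sequences of
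communications match, each input of one facing an output of the other. The {\em
run} of $P$ against $A$ is the program obtained by merging the two and turning
each input into a copy of the matching output. Between two communications, the
instructions of $P$ are listed first. The profile of the run restricted to the
registers of $P$ is the {\em honest profile}. Its restriction to the registers
of $A$ is the {\em view}.

\section{Locality and abstraction}
\label{sec:local}

The normal form of a value can be exponentially larger than the program that
computes it. The system $\Lscr$ of Figure~\ref{fig:local} determines the profile
without computing any values. In a sequent $\Delta \vdash r_i \leadsto \ell$,
the left hand side is a space of forms over $r_1,\ldots,r_{i-1}$. The side
condition $\ell \approx \ell'$ means $\ell \oplus \ell' \in \Delta$. It is an
elementary deduction problem in the pure theory of exclusive-or, with registers
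treated as constants. The rules are analytic: besides instruction $i$, they
mention only earlier constructor instructions, which we say they {\em cite}.

\begin{figure}[t]
$$
\infer[\mathit{copy}]{\Delta \vdash r_i \leadsto \ell}{r_i := \ell}
\qquad
\infer[\mathit{free}]{\Delta \vdash r_i \leadsto r_j}
  {r_i := f(\vec\ell) & r_j := f(\vec\ell') & \vec\ell \approx \vec\ell'}
$$
$$
\infer[\mathit{dist}]{\Delta \vdash r_i \leadsto \bigoplus_{j \in B} r_j}
  {r_i := e(\ell,\kappa)
   & \big(r_j := e(\ell_j,\kappa_j),\ \kappa_j \approx \kappa\big)_{j \in B}
   & \ell \approx \bigoplus_{j \in B} \ell_j}
$$
$$
\infer[\mathit{proj}]{\Delta \vdash r_i \leadsto \ell_a}
  {r_i := \pi_a(\ell) & r_j := \spr{\ell_1}{\ell_2} & \ell \approx r_j}
$$
$$
\infer[\mathit{dec}]{\Delta \vdash r_i \leadsto \bigoplus_{j \in B} \ell_j}
  {r_i := \dec_e(\ell,\kappa)
   & \big(r_j := e(\ell_j,\kappa_j),\ \kappa \hbox{ opens } \kappa_j\big)_{j \in B}
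   & \ell \approx \bigoplus_{j \in B} r_j}
$$
\caption{System $\Lscr$. In {\em free}, $f$ is free. In {\em dist}, $e$ is
distributive. The set $B$ may be empty, except that it is a singleton when $e$
is free. For symmetric $e$, ``$\kappa$ opens $\kappa_j$'' means
$\kappa_j \approx \kappa$. For asymmetric $e$, it means that some instruction
$r_p := \pub{\kappa'}$ has $\kappa' \approx \kappa$ and $r_p \approx \kappa_j$.
The cited instructions $j$ and $p$ precede $i$.}
\label{fig:local}
\end{figure}

\begin{lemma}[Locality]
\label{lm:local}
Let $\Delta$ be the space of vanishing forms over $r_1,\ldots,r_{i-1}$.
\begin{enumerate}
\item If $\Delta \vdash r_i \leadsto \ell$, then instruction $i$ does not fail
and $\val{r_i} = \val\ell$.
\item If no rule applies, then either instruction $i$ is a destructor and fails,
or it is a constructor and $\val{r_i}$ is outside the span of the earlier values.
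\end{enumerate}
Moreover, the span of a program is closed, and its profile is computable in
polynomial time.
\end{lemma}

A successful destructor instruction {\em inspects} the value of its first
argument. If it is $\dec_e(\ell,\kappa)$ with $e$ asymmetric, it also inspects
$\pub{\val\kappa}$. All inspected messages are homogeneous.

\begin{definition}
A constructor gate is {\em isolated} in a program if its value is outside the
space spanned by the inspected messages and the values of all other constructor
instructions.
\end{definition}

\begin{lemma}[Abstraction]
\label{lm:abs}
Replacing an isolated gate by a name that does not occur in the program leaves
the profile unchanged.
\end{lemma}

The reason is that no rule of $\Lscr$ can cite an isolated gate. Linear
independence here takes the place of the condition in~\cite{TG08} that the
abstracted term is not a subterm of the rest of the sequent. Mere distinctness
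would not suffice. Suppose the intruder computes $r_1 = \enc a k$ and
$r_2 = \enc b k$, and an agent decrypts $r_1 \oplus r_2$. Neither value equals
the inspected message, yet replacing either by a name makes the decryption fail.
If the intruder computes $r_2 = \enc{a \oplus b}{k}$ instead and sends $r_2$,
then $r_1$ is isolated. The next section shows that such a change of basis
exists in every sufficiently long strategy.

\section{Normal strategies and their size}
\label{sec:normal}

Fix parties $P_0,\ldots,P_q$, each of length at most $n$, with the same sequence
of inputs and outputs. All strategies in this section are compatible with them.
Given a strategy, {\em run $w$} is the run of $P_w$ against it. Run $w$ is {\em
distinguished} if its view differs from that of run $0$.

\begin{definition}
Two strategies are {\em equivalent} if they distinguish the same runs and give
the same honest profile in every other run. A strategy is {\em normal} if no
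equivalent strategy has fewer gates.
\end{definition}

For a distinguished run $w$, let $d_w$ be the first register of the strategy
such that the views of runs $0$ and $w$ differ on the registers up to and
including $d_w$. These at most $q$ registers, and their instructions, are {\em
critical}. For the other runs put $d_w = \infty$. Before $d_w$, the registers of
the strategy satisfy the same linear relations in runs $0$ and $w$. What happens
in run $w$ after $d_w$ does not matter.

\begin{lemma}
\label{lm:indep}
In run $0$ of a normal strategy, the value of a non-critical gate of the
strategy is outside the span of the values of the earlier registers of the
strategy.
\end{lemma}

In particular, apart from critical gates, a normal strategy never decomposes a
message that it has composed itself. This is the counterpart of cut-freeness. By
locality, each of its non-critical destructors must reveal something new in the
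span of the honest values.

\begin{lemma}
\label{lm:destr}
A normal strategy has at most $n$ non-critical destructor gates.
\end{lemma}

The main step concerns constructors. In each run, only a space of small
dimension of combinations of the intruder's constructions is inspected or
constructed elsewhere. If these spaces together do not exhaust all combinations,
then one change of basis isolates a gate in all runs at once.

\begin{lemma}
\label{lm:constr}
A normal strategy has at most $(q+1)(4n+2q)$ non-critical constructor gates.
\end{lemma}

\begin{theorem}
\label{thm:small}
Every strategy is equivalent to a strategy of length $O((q+1)(n+q))$.
\end{theorem}

\section{Deciding insecurity and trace equivalence}
\label{sec:decide}

\paragraph{Deducibility constraints.}
A {\em constraint system} is a sequence
$T_1 \Vdash u_1, \ldots, T_m \Vdash u_m$, where the $u_j$ are terms and
$T_1 \subseteq \cdots \subseteq T_m$ are finite sets of terms. Here $u_j$ is the
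pattern expected at the $j$-th input of a protocol, and $T_j$ holds the messages
sent before it. A {\em solution} is a ground substitution $\sigma$ such that
each $u_j\sigma$ is deducible from $T_j\sigma$.\footnote{The unlimited supply of
public names makes no difference here. Replacing those that do not occur in the
system by $0$ maps solutions to solutions.} Terms may be given as directed
acyclic graphs. We use the standard condition satisfied by the systems of
deterministic protocols~\cite{MS05,DLLT08}.

\begin{definition}
A constraint system is {\em well-defined} if, for every substitution $\tau$ and
every $t \in T_j$, each variable in the normal form of $t\tau$ occurs in the
normal form of $u_i\tau$ for some $i < j$.
\end{definition}

A well-defined system may contain a pattern such as $x \oplus \enc x k$, which
destructors cannot parse. Some work is therefore needed to turn a solution
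$\sigma$ into a run. Let $S$ be the set of subterms of the system, and let
$\Phi$ be the span of the messages $s\sigma$ with $s \in S$ headed by a
constructor. This space is graded and has dimension at most $|S|$. A closed
space $W$ is {\em saturated} if it contains every non-zero homogeneous element
of $W + \Phi$ whose arguments lie in $W$.

\begin{lemma}
\label{lm:orig}
Let $\sigma$ be a solution of a well-defined system, and let $W$ be the span of
a program.
\begin{enumerate}
\item If $W$ is saturated and contains $u_i\sigma$ for all $i < j$, then
$T_j\sigma \subseteq W$.
\item Suppose $W$ contains $t\sigma$ for all
$t \in T_m \cup \{u_1,\ldots,u_m\}$. Then there is a ground substitution
$\sigma'$, with $t\sigma' = t\sigma$ for all these $t$, such that at most $|S|$
further constructor instructions bring every $x\sigma'$ into the span.
\end{enumerate}
\end{lemma}

The lemma gives a run in which the honest party has linear length. We then apply
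Theorem~\ref{thm:small} with $q = 0$.

\begin{theorem}
\label{thm:np}
Satisfiability of well-defined constraint systems under exclusive-or with
distributive encryption is NP-complete.
\end{theorem}

\paragraph{Trace equivalence.}
We consider finite processes given by
$$
\begin{array}{rl}
P, Q ::= & 0 \;\mid\; \mathsf{in}(c,x).P \;\mid\; \mathsf{out}(c,t).P
   \;\mid\; P \parallel Q \;\mid\; P + Q \\
 & \mid\; \mathsf{if}\ t = t'\ \mathsf{then}\ P\ \mathsf{else}\ Q
   \;\mid\; \mathsf{let}\ x = u\ \mathsf{in}\ P\ \mathsf{else}\ Q.
\end{array}
$$
Channels $c$ are public or private constants. Only $u$ may contain destructors,
and the else branch of $\mathsf{let}$ is taken if any of them fails. The
semantics is the usual one (see, e.g., \cite{CKR24}). Tests, choices and
communications on private channels are silent. An output on a public channel $c$
has label $\mathsf{out}(c)$ and appends its message to a list, the {\em frame}.
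An input on a public channel $c$ has label $\mathsf{in}(c,R)$ and receives the
value of the {\em recipe} $R$, whose evaluation must not fail. Recipes are built
from references to the frame using $0$, $\oplus$, destructors, and constructors
other than private names.

Two frames of the same length are {\em statically equivalent} if the same
recipes succeed in both, and the same pairs of successful recipes have equal
values. We write $P \sqsubseteq Q$ if for every execution of $P$ there is an
execution of $Q$ with the same labels and a statically equivalent frame. {\em
Trace equivalence} is inclusion in both directions.

A {\em path} of a process is a finite sequence of steps that fixes the
scheduling, the choices and the branch taken at each test, but leaves the inputs
open. It yields a party, which evaluates the terms met along the path, and a
{\em guard}, which says that each test has the chosen result. The guard depends
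only on the honest profile. Two paths are {\em alike} if they have the same
sequence of public channels and directions.

\begin{proposition}
\label{prop:witness}
We have $P \not\sqsubseteq Q$ if and only if there are a path $P_0$ of $P$ and a
strategy with the following property. Let $P_1,\ldots,P_q$ be the paths of $Q$
that are alike to $P_0$. Then run $0$ satisfies its guard, and every other run
is distinguished or violates its guard.
\end{proposition}

\begin{theorem}
\label{thm:equiv}
Trace inclusion and trace equivalence of finite processes under exclusive-or
with distributive encryption are decidable in coNEXPTIME.
\end{theorem}

\section{Commuting encryptions}
\label{sec:comm}

The proof of Lemma~\ref{lm:local} uses the fact that a non-zero ciphertext has a
unique outermost key. We now show that decidability can fail without it. Keep
only names, $0$, $\oplus$, pairing and $\enc{.}{.}$, and add the equation
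$$
\enc{\enc x y}{z} = \enc{\enc x z}{y}.
$$
Passive deduction is decidable for this theory~\cite{Laf07}. Encryption under a
public name $t$ now acts as multiplication by an indeterminate, so a polynomial
$p \in \Ftwo[t]$ can be represented by the message $p \cdot c$. Suppose an agent
sends $\enc{p \cdot c \oplus d}{s}$ with $s$ secret. The intruder can multiply
this message by a polynomial $p'$, and the agent can still remove $s$. The
plaintext is then $pp' \cdot c \oplus p' \cdot d$, so the agent has obtained a
product together with its second factor. This gives a reduction from Hilbert's
tenth problem over $\Ftwo[t]$.

\begin{theorem}
\label{thm:undec}
Satisfiability of well-defined constraint systems under exclusive-or with
commutative and distributive encryption is undecidable.
\end{theorem}

\section{Conclusion and related work}
\label{sec:rel}

For a bounded number of sessions, distributivity of encryption over exclusive-or
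leaves insecurity in NP and trace equivalence decidable. Both facts follow from
an analytic proof system whose side conditions are linear algebra, together with
abstraction of the gates that it cannot cite.

That plan comes from Tiu and Gor\'e~\cite{TG08}, whose results concern passive
deduction in theories disjoint from the constructors. Bounding a minimal attack
by replacing unused constructions is due to Rusinowitch and
Turuani~\cite{RT03}, and was extended to exclusive-or in~\cite{CKRT03}. Programs
that alternate linear forms with uninterpreted operations also underlie
Linicrypt~\cite{CR16}. The closest result to Theorem~\ref{thm:np} is the
decision procedure of Delaune, Lafourcade, Lugiez and Treinen~\cite{DLLT08} for
one homomorphism. It uses the finiteness of the proper quotients of $\Ftwo[h]$,
a property that is lost with two keys. Anantharaman et al.~\cite{ALLNR10} treat
active intruders when encryption distributes over pairing, which satisfies no
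group laws. Yang et al.~\cite{YEMMN14} approximate homomorphic encryption by
theories with the finite variant property. Delaune~\cite{Del06} proved
undecidability for Abelian groups with a homomorphism by encoding integer
multiplication, and Theorem~\ref{thm:undec} follows her use of Hilbert's tenth
problem.

For equivalence properties, Baudet~\cite{Bau05} decided equivalence of two
constraint systems in subterm convergent theories. Treating all executions with
the same labels together goes back to Cheval, Comon-Lundh and
Delaune~\cite{CCD11}. Cheval, Kremer and Rakotonirina~\cite{CKR24} proved that
trace equivalence is coNEXPTIME-complete for subterm convergent destructor
theories. These results exclude exclusive-or. Delaune, Kremer and
Pasaila~\cite{DKP12} cover pure group theories, including a homomorphism, but no
other primitives. Baelde et al.~\cite{BDGK17} handle exclusive-or alongside other
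primitives, without distributivity and without a guarantee of termination.

We have not proved a matching lower bound for Theorem~\ref{thm:equiv} over our
fixed signature. Our arguments also use a finite field of scalars, and they
leave open the case of groups of composite exponent.

\newpage
\appendix

\section{Proofs}

\subsection{Proofs for Section~\ref{sec:model}}

\paragraph{\bf Proposition~\ref{prop:nd}.}
\begin{proof}
A derivation translates into a strategy by induction. Members of $\Gamma$ become
input registers, $0$ and $\oplus$ become operations on forms, and every other
rule becomes one instruction. Conversely, by induction along a strategy, the
value of every form is deducible from the inputs received so far. This includes
failing instructions, since $0$ is deducible. \qed
\end{proof}

\subsection{Proofs for Section~\ref{sec:local}}

\paragraph{\bf Lemma~\ref{lm:local}.}
\begin{proof}
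For the given $\Delta$, the condition $\ell \approx \ell'$ says that
$\val\ell = \val{\ell'}$. Item 1 is then immediate for {\em copy}, {\em free}
and {\em proj}. In {\em dist}, distributivity gives
$e(\val\ell,\val\kappa) = \bigoplus_{j \in B} \val{r_j}$. In {\em dec}, the
premises give $\val\ell = e(\bigoplus_{j \in B}\val{\ell_j}, \val\kappa^e)$.

Let $Z_i$ be the span of the first $i$ values. We prove item 2 by induction on
$i$, together with the claim that $Z_i$ is spanned by the values of the
constructor instructions among the first $i$. These values are homogeneous. So
the claim for $i-1$ implies:
\begin{quote}
$(*)$ A monomial in $Z_{i-1}$ headed by a free constructor is the value of an
earlier instruction with that constructor. An element of
$Z_{i-1} \cap \Mscr_{(e,K)}$ is a sum of values of earlier instructions
$r_j := e(\ell_j,\kappa_j)$ with $\val{\kappa_j} = K$.
\end{quote}
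Suppose instruction $i$ is a constructor with value in $Z_{i-1}$. If the
constructor is free, then {\em free} applies by $(*)$. If it is distributive,
then {\em dist} applies by $(*)$ and injectivity of $M \mapsto e(M,K)$.

Suppose instruction $i$ is a successful destructor. Its first argument is a
homogeneous element of $Z_{i-1}$, so $(*)$ supplies the instructions $j$ required
by {\em proj} or {\em dec}. If $e$ is asymmetric and $j \in B$, then
$\pub{\val\kappa} = \val{\kappa_j}$ lies in $Z_{i-1}$, so $(*)$ also supplies the
instruction $p$. A copy always has a rule. This proves item 2. It follows that
copies and destructors have values in $Z_{i-1}$, which proves the claim for $i$.

The span is graded by the claim. By $(*)$, the arguments of its non-zero
homogeneous elements are values of forms, so it is closed.

Finally, items 1 and 2 determine the profile step by step. If some rule gives
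$r_i \leadsto \ell$, then $r_i \oplus \ell$ is added to $\Delta$. If none applies
to a destructor, the instruction fails and $r_i$ is added. If none applies to a
constructor, $\Delta$ is unchanged. To find a set $B$, one lists the earlier
instructions with a suitable symbol and key, and solves one linear system over
$\Ftwo$. All of this takes polynomial time. \qed
\end{proof}

\paragraph{\bf Lemma~\ref{lm:abs}.}
\begin{proof}
Let $r_k$ be the isolated gate and $V$ its value in the original program. We show
by induction on $i$ that the first $i$ instructions of the two programs have the
same profile. This is clear for $i < k$. For $i = k$, no rule applies in the new
program, since the name is fresh. No rule applies in the original program
either, since it would express $V$ as a sum of other constructor values.

Let $i > k$. Both programs have the same $\Delta$ by the induction hypothesis, so
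they admit the same rule instances among those that do not cite $k$. In the new
program no instance cites $k$, since no other instruction mentions the new name.
Suppose an instance cites $k$ in the original program. By
Lemma~\ref{lm:local}(1), one of the following holds.
\begin{itemize}
\item The rule is {\em free} or {\em dist}, and $V$ is the sum of $\val{r_i}$ and
the values of the other cited instructions.
\item The rule is {\em proj} or {\em dec}, $k$ is one of the instructions $j$,
and $V$ is the sum of the inspected message $\val\ell$ and the values of the
other instructions $j$.
\item The rule is {\em dec}, $k = p$, and $V$ is the inspected message
$\pub{\val\kappa}$.
\end{itemize}
Each case contradicts isolation. So the same instances apply in both programs,
and Lemma~\ref{lm:local} extends the two profiles in the same way. \qed
\end{proof}

\subsection{Proofs for Section~\ref{sec:normal}}

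In this subsection registers are numbered by their order in the strategy.

\paragraph{\bf Lemma~\ref{lm:indep}.}
\begin{proof}
Suppose $r_i$ is a non-critical gate and $r_i \oplus \ell$ vanishes in run $0$,
where $\ell$ is a form over earlier registers of the strategy. Delete the gate
and substitute $\ell$ for $r_i$.

If $d_w > i$, which includes $w = 0$, then $r_i \oplus \ell$ vanishes in run $w$.
So all remaining values and failures in that run are unchanged, and hence so is
its honest profile. If its view was equal to that of run $0$, it still is. If
not, the views differed on the failure of an instruction other than $i$, or on
some form. That form keeps its value in both runs after the substitution, so the
difference persists.

If $d_w < i$, then runs $0$ and $w$ are unchanged up to $d_w$, and run $w$ is
still distinguished. The new strategy is therefore equivalent and has fewer
gates, a contradiction. \qed
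\end{proof}

\paragraph{\bf Lemma~\ref{lm:destr}.}
\begin{proof}
Consider run $0$. Let $H$ be the span of the values of the registers of $P_0$, so
that $\dim H \leq n$. Let $I_i$ be the span of the values of the first $i$
registers of the strategy. If $r_i$ is a non-critical destructor gate, then
$\val{r_i} \notin I_{i-1}$ by Lemma~\ref{lm:indep}. In particular the gate
succeeds. By Lemma~\ref{lm:local}, its value is a sum of arguments of earlier
constructor instructions, and each of these lies in $I_{i-1}$ or in $H$. Thus
$\val{r_i} = M \oplus N$ with $M \in I_{i-1}$ and $N \in H$. Then $N$ lies in
$I_i \cap H$ but not in $I_{i-1}$. So $\dim(I_i \cap H)$ increases at each such
gate. \qed
\end{proof}

\paragraph{\bf Lemma~\ref{lm:constr}.}
\begin{proof}
We truncate each distinguished run $w$ just after $d_w$. Let $J$ be the set of
indices of the non-critical constructor gates of the strategy, and let
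$J_w = \{ j \in J \mid j < d_w \}$. For $j \in J_w$ write $V^w_j$ for the value
of $r_j$ in run $w$. These values are linearly independent in run $0$ by
Lemma~\ref{lm:indep}, and hence in run $w$.

Partition $J$ into {\em classes} as follows. A gate with a free constructor is
alone in its class. Two distributive gates are in the same class if they have
the same symbol and their keys are equal in run $0$. For gates in $J_w$, the keys
are equal in run $0$ exactly when they are equal in run $w$. Together with
independence, this shows that $V^w_j$ and $V^w_{j'}$ have the same head exactly
when $j$ and $j'$ are in the same class.

Let $G_w$ be spanned by the messages inspected in the truncated run $w$ and by
the values of its constructor gates outside $J$, including those of $P_w$. This
space is graded. Its generators come from at most $n$ honest instructions, $q$
critical gates, and $n$ further destructors (Lemma~\ref{lm:destr}). Each
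contributes at most two, so $\dim G_w \leq 4n + 2q$.

For a class $B$, let $D_{w,B}$ be the space of forms over the registers of
$B \cap J_w$ whose value in run $w$ lies in $G_w$. Let $D_B = \sum_w D_{w,B}$.
Evaluation in run $w$ is injective on forms over $J_w$, so
$\sum_B \dim D_{w,B} \leq \dim G_w$. Therefore
$$
\sum_B \dim D_B \leq (q+1)(4n+2q).
$$
Suppose $|J|$ exceeds this bound. Then $\dim D_B < |B|$ for some class $B$. Choose
a non-zero linear functional $\lambda$ on the forms over $B$ that is zero on
$D_B$. Let $i$ be the least index in $B$ with $\lambda(r_i) = 1$, and let
$\Lambda$ be the set of the other indices $j \in B$ with $\lambda(r_j) = 1$.

{\em Change of basis.} If $\Lambda$ is not empty, the gates of $B$ have the form
$r_j := e(\ell_j,\kappa_j)$ with $e$ distributive. For each $j \in \Lambda$,
replace this gate by
$$
r_j := e(\ell_j \oplus \ell_i, \kappa_j),
$$
and replace $r_j$ by $r_j \oplus r_i$ in all later forms. This is a strategy,
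since $i < j$. For $j \in \Lambda \cap J_w$, the keys $\kappa_i$ and $\kappa_j$
are equal in run $w$. So, by induction along the truncated run $w$, the new value
of such an $r_j$ is $V^w_j \oplus V^w_i$, every substituted form has the value
that the original form had, and all other registers and all failures are
unchanged. The views of runs $0$ and $w$ up to $d_w$ thus undergo the same
invertible substitution. Hence the new strategy is equivalent to the old one, and
the spaces $G_w$ are unchanged.

{\em Isolation.} Let $d_w > i$. We claim that gate $i$ is now isolated in the
truncated run $w$. Otherwise $V^w_i$ is a sum of an element of $G_w$, some names,
and the new values of some gates in $J_w \setminus \{i\}$. Take the components
with the head of $V^w_i$. This removes the names and the gates outside $B$, and it
maps $G_w$ into itself. So there is a set
$B' \subseteq (B \cap J_w) \setminus \{i\}$ such that the form
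$$
\ell = r_i \oplus \bigoplus_{j \in B'} \big(r_j \oplus \lambda(r_j)\, r_i\big)
$$
has its value in $G_w$ in the original run $w$. Then $\ell \in D_B$. But
$\lambda(\ell) = 1$, a contradiction.

{\em Abstraction.} Replace gate $i$ by a public name that occurs neither in the
strategy nor in any $P_w$. By Lemma~\ref{lm:abs}, this preserves the profile of
every truncated run with $d_w > i$. These include all runs that are not
distinguished, in particular run $0$. Truncated runs with $d_w < i$ are not
affected. The result is an equivalent strategy with fewer gates, contrary to
normality. \qed
\end{proof}

\paragraph{\bf Theorem~\ref{thm:small}.}
\begin{proof}
Take an equivalent normal strategy. By Lemmas~\ref{lm:destr}
and~\ref{lm:constr}, it has $g \leq (q+1)(4n+2q) + n + q$ gates, and it has at
most $n$ communications. It remains to bound the number of names. We may assume
that each name is loaded once, at the start. At most $(q+1)n$ of them occur in the
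parties. Call the others {\em spare}. Let $U$ be their span, which we identify
with the space of forms over their registers.

For each distinguished run whose view differs from that of run $0$ on a form,
select one such form. Let $U_0$ be spanned by the $U$-components of the selected
forms and of the forms occurring in the strategy. Its dimension $k$ is at most
$q + 2g + n$. Choose a linear bijection $\alpha$ of $U$ that maps $U_0$ onto the
span of $k$ spare names. It extends to an automorphism of the algebra $\Mscr$
that fixes all other names. An automorphism commutes with the destructors and
preserves their domains.

For a form $\ell$, let $\ell^\alpha$ result from applying $\alpha$ to its
$U$-component. Replace each form $\ell$ in the strategy by $\ell^\alpha$. By
induction along any run, the new value of $\ell^\alpha$ is the image under
$\alpha$ of the old value of $\ell$, and the same instructions fail. So the new
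strategy is equivalent. Now delete all spare names except the chosen $k$. The
deleted names are unused, equal views remain equal, and the images of the
selected forms still separate the runs that they separated. The resulting length
is $O((q+1)(n+q))$. \qed
\end{proof}

\subsection{Proofs for Section~\ref{sec:decide}}

\paragraph{\bf Lemma~\ref{lm:orig}.}
\begin{proof}
The space $W$ is closed by Lemma~\ref{lm:local}, so $G = W + \Phi$ is graded and
of finite dimension. Choose a basis $\Bscr$ of $\Mscr$, consisting of homogeneous
messages, that includes a basis of $G$ and, for each $d$, a basis of the space
$\Mscr^{\leq d}$ of messages of depth at most $d$. It is built for each head $h$
by induction on $d$. First extend the chosen basis of
$G \cap \Mscr_h \cap \Mscr^{\leq d-1}$ to one of
$G \cap \Mscr_h \cap \Mscr^{\leq d}$. No non-empty sum of the new vectors has
depth below $d$, so they are independent of all earlier ones. Then complete to a
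basis of $\Mscr_h \cap \Mscr^{\leq d}$.

Take a new variable $x_b$ for each $b \in \Bscr \setminus G$. We treat variables
as further names, and define a linear map $\theta$ from messages to terms with
variables by
$$
\theta(b) = x_b \ \hbox{ if } b \in \Bscr \setminus G, \qquad
\theta(b) = f(\theta\vec M) \ \hbox{ if } b = f(\vec M) \in \Bscr \cap G.
$$
This is a recursion on depth, since the arguments of $b$ are sums of basis
elements of smaller depth. The map has the following properties.
\begin{itemize}
\item[(a)] If $f(\vec M) \in G$, then $\theta(f(\vec M)) = f(\theta\vec M)$. For
free $f$ the message belongs to $\Bscr$. For distributive $f$ it is a sum of
elements of $\Bscr \cap G$ with one head, and linearity applies.
\item[(b)] $\theta$ is injective. Indeed, by induction on depth, substituting $b$
for each $x_b$ in $\theta(M)$ gives back $M$.
\item[(c)] $\theta$ fixes $W$ pointwise. This follows from (a) by induction on
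depth, because $W$ is closed.
\item[(d)] Define $\tau$ by $x\tau = \theta(x\sigma)$. Then
$s\tau = \theta(s\sigma)$ for all $s \in S$. This follows by induction on $s$
from linearity, (a) and $\Phi \subseteq G$.
\end{itemize}

For item 1, we first show by induction on depth that $M \in W$ whenever the
normal form of $\theta(M)$ is ground. A summand $x_b$ of $\theta(M)$ cannot cancel
against the image of any other basis element, so $M \in G$. The non-zero
homogeneous components $f(\vec N)$ of $M$ therefore lie in $G$. By (a) and (b),
their images $f(\theta\vec N)$ are non-zero and have distinct heads. So each image
is ground, and so are its arguments. By the induction hypothesis $\vec N$ lies in
$W$, and by saturation $f(\vec N) \in W$. Hence $M \in W$.

Now $u_i\tau = u_i\sigma$ is ground for $i < j$, by (c) and (d). Since the system
is well-defined, $t\tau = \theta(t\sigma)$ is ground for each $t \in T_j$. Thus
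$t\sigma \in W$.

For item 2, let $\psi(M)$ be $\theta(M)$ with every $x_b$ replaced by $0$, and put
$x\sigma' = \psi(x\sigma)$. By (c) and (d), $t\sigma' = t\sigma$ for the terms $t$
in question. The image of $\psi$ is $W + \psi(\Phi)$, whose dimension is at most
$\dim W + |S|$. It is spanned by the messages $\psi(b)$ with
$b \in \Bscr \cap G$. Go through these $b = f(\vec M)$ by increasing depth. We
have $\psi(b) = f(\psi\vec M)$, and $\psi\vec M$ lies in the span of the messages
already treated. So if $\psi(b)$ is not yet in the span of the program, one
constructor instruction adds it. Each addition raises the dimension, so there
are at most $|S|$ of them. \qed
\end{proof}

\paragraph{\bf Theorem~\ref{thm:np}.}
\begin{proof}
A {\em certificate} is a run of a party $P$ against a strategy such that:
\begin{itemize}
\item $P$ has a register $r_s$ for each $s \in S$, which is computed from the
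registers of the immediate subterms of $s$ unless $s$ is a variable;
\item for each $j$, $P$ has an input whose value is $\val{r_{u_j}}$, and every
output of $P$ before this input has the value $\val{r_t}$ for some $t \in T_j$.
\end{itemize}
Given a certificate, $x \mapsto \val{r_x}$ is a solution by
Proposition~\ref{prop:nd}. The two conditions depend only on $P$ and the honest
profile, and can be checked in polynomial time by Lemma~\ref{lm:local}.

Conversely, let $\sigma$ be a solution. We build $P$ and a strategy together. At
any point, $P$ can obtain any element of the current span at constant cost. Such
an element is $\val\ell \oplus \val{\ell'}$, where $\ell$ is a form of $P$ and
$\ell'$ is a form of the strategy, so it suffices that the strategy outputs
$\ell'$. For $j = 1,\ldots,m$ we proceed as follows.
\begin{enumerate}
\item While the span $W$ of the run is not saturated, $P$ obtains the arguments
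of a missing message and constructs it. Each such step raises
$\dim(W \cap \Phi)$, so there are at most $|S|$ of them over all $j$.
\item By Lemma~\ref{lm:orig}(1), $T_j\sigma \subseteq W$. The party obtains and
outputs $t\sigma$ for each $t \in T_j$ not treated before.
\item The strategy computes and outputs $u_j\sigma$, using
Proposition~\ref{prop:nd}.
\end{enumerate}
Then $P$ executes the instructions given by Lemma~\ref{lm:orig}(2), loads
$x\sigma'$ into $r_x$ for each variable $x$, and computes the other registers
$r_s$. This is a certificate in which $P$ has length $O(|S| + m)$. By
Theorem~\ref{thm:small} with $q = 0$, there is one in which the strategy also has
length $O(|S| + m)$. Forms are bit vectors, so this certificate has polynomial
size, and the problem is in NP.

For hardness we reduce from graph 3-colouring. Write $[t]$ for $\spr t 0$, let
$a, b, c$ be public names, and let $s$ be a private name. Take a variable $x_v$
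for each vertex. For each edge $vw$ take a variable $z_{vw}$ and the constraint
$$
\emptyset \Vdash
\enc{[x_v] \oplus [x_w] \oplus [z_{vw}] \oplus [a] \oplus [b] \oplus [c]}{s}.
$$
The system is trivially well-defined. No message deducible from $\emptyset$ has
$s$ in its normal form, so a constraint holds exactly when its plaintext is $0$.
This means that $x_v, x_w, z_{vw}$ take the values $a, b, c$ in some order. So the
system has a solution if and only if the graph is 3-colourable. \qed
\end{proof}

\paragraph{\bf Proposition~\ref{prop:witness}.}
\begin{proof}
An execution with given labels is a path with the corresponding channels and
directions, along which the input recipes succeed and the guard holds.

Suppose some execution of $P$, along the path $P_0$, has no match in $Q$. Let the
strategy evaluate and output its input recipes. For each path $P_w$ that gives an
execution of $Q$ with the same labels, the final frames are not statically
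equivalent. Choose a recipe or a pair of recipes that shows this, and let the
strategy evaluate them at the end. Run $0$ satisfies its guard. Let $w \geq 1$. If
an input recipe fails in run $w$, the run is distinguished. If none fails and the
guard holds, the run is an execution of $Q$, and the chosen recipes distinguish
it.

Conversely, suppose a strategy has the stated property. Unfold each of its forms
into a recipe, using references to the frame for input registers and $0$ for
registers that fail in run $0$. In the frame $\phi$ of run $0$, each recipe
succeeds and has the value of its form. The recipes of the outputs of the strategy
therefore label an execution of $P$ with frame $\phi$.

Suppose $Q$ matches this execution along the path $P_w$, with frame $\phi'$. We
claim that run $w$ follows the matching execution, that each form of the strategy
has the value of its recipe in $\phi'$, and that the same gates of the strategy
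fail as in run $0$. This follows by induction along the run. The only case to
check is a gate $g(\vec\ell)$ of the strategy. If $\vec R$ are the recipes of
$\vec\ell$, then $g(\vec R)$ succeeds in $\phi'$ exactly when it succeeds in
$\phi$, by static equivalence.

Thus run $w$ satisfies its guard. Again by static equivalence, the recipe of a
form equals $0$ in $\phi'$ exactly when it does in $\phi$. So run $w$ is not
distinguished, a contradiction. \qed
\end{proof}

\paragraph{\bf Theorem~\ref{thm:equiv}.}
\begin{proof}
Let $N$ be the total size of $P$ and $Q$. Each step of a path consumes a
construct of the process. So there are $2^{O(N \log N)}$ paths, and each yields a
party of length $O(N)$. The property in Proposition~\ref{prop:witness} is
invariant under equivalence of strategies. By Theorem~\ref{thm:small}, it
suffices to guess $P_0$ and a strategy of length $2^{O(N \log N)}$. All profiles
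can then be computed and compared in exponential time, by Lemma~\ref{lm:local}.
So non-inclusion, and hence non-equivalence, is in NEXPTIME. \qed
\end{proof}

\subsection{Proofs for Section~\ref{sec:comm}}

\paragraph{\bf Theorem~\ref{thm:undec}.}
\begin{proof}
Denef~\cite{Den79} proved that it is undecidable whether a finite system of
polynomial equations with coefficients in $\Ftwo[t]$ has a solution in
$\Ftwo[t]$. By adding unknowns, we may assume that every equation has the form
$X = 1$, $X = t$, $X + Y = Z$ or $XY = Z$.

In the commutative theory, messages form a free module over the polynomial ring
over $\Ftwo$ with one indeterminate $\xi_K$ for each message $K$. The basis
consists of the names and pairs, and $\enc M K = \xi_K M$. Let $c, d, t$ be public
names. A list of {\em rounds} $(v_1,w_1),\ldots,(v_m,w_m)$ defines the constraints
$$
\enc{v_1}{s_1}, \ldots, \enc{v_i}{s_i} \Vdash \enc{w_i}{s_i}
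\qquad (1 \leq i \leq m),
$$
where the $s_i$ are distinct private names. For each unknown $X$ we take variables
$x, x'$ and the rounds
$$
(c,\ x), \qquad (d,\ x'), \qquad (c \oplus d,\ x \oplus x').
$$
After all of these, we add one round for each equation:
$$
\begin{array}{ll@{\qquad}ll}
X = 1: & (0,\ x \oplus c), & X + Y = Z: & (0,\ x \oplus y \oplus z), \\
X = t: & (0,\ x \oplus \enc c t), & XY = Z: & (x \oplus d,\ z \oplus y').
\end{array}
$$
The only non-ground terms on the left of a constraint have the form
$\enc{x \oplus d}{s_i}$, and each is preceded by a goal $\enc{x}{s_j}$. So the
system is well-defined.

Suppose the equations have a solution $(p_X)$. Identify $t$ with $\xi_t$, and put
$x\sigma = p_X c$ and $x'\sigma = p_X d$. Each $w_i\sigma$ is then a multiple of
$v_i\sigma$ by an element of $\Ftwo[\xi_t]$. The intruder derives
$\enc{w_i\sigma}{s_i}$ from $\enc{v_i\sigma}{s_i}$ by sums and encryptions under
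$t$.

Conversely, let $\sigma$ solve the constraints, and let $R$ be the subring
generated by the $\xi_K$ with $K \notin \{s_1,\ldots,s_m\}$. We show by induction
on $i$ that $w_i\sigma \in R\,(v_i\sigma)$. By the induction hypothesis, each
$v_j\sigma$ with $j \leq i$ lies in $Rc + Rd$, and either is $0$ or has
coefficient $1$ at $c$ or at $d$.

Let $I$ be the least $R$-submodule that contains the public names, the messages
$\xi_{s_j}(v_j\sigma)$ for $j \leq i$, and all pairs of elements of $I$. Over
$R$, the messages have a basis consisting of the products of a monomial in the
$\xi_{s_j}$ with a name or a pair. In this basis, the listed non-zero generators
of $I$ have disjoint supports, and each has a coefficient equal to $1$. So the
multiplier of each generator in an element of $I$ is a coefficient of that
element. This has three consequences.
\begin{itemize}
\item No $s_j$ belongs to $I$. Hence $\xi_K \in R$ for all $K \in I$, and $I$ is
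closed under encryption.
\item If $K \in I$ and $\xi_K M \in I$, then $\xi_K$ divides every multiplier, so
$M \in I$.
\item A pair in $I$ is one of the generators, so its components are in $I$.
\end{itemize}
Thus $I$ contains every message deducible in round $i$, and in particular
$\xi_{s_i}(w_i\sigma)$. Every basis element in the support of this message is
divisible by $\xi_{s_i}$. Therefore only the generator $\xi_{s_i}(v_i\sigma)$ can
have a non-zero multiplier, which completes the induction.

The first rounds now give $x\sigma = p_X c$ and $x'\sigma = p_X d$ for some
$p_X \in R$. The round for $XY = Z$ gives
$p_Z c \oplus p_Y d = p\,(p_X c \oplus d)$ for some $p \in R$, so $p = p_Y$ and
$p_Z = p_X p_Y$. The remaining rounds give the linear equations. Hence the
equations have a solution in $R$. Sending every indeterminate other than $\xi_t$
to $0$ yields a solution in $\Ftwo[\xi_t]$. \qed
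\end{proof}

\end{document}
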